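# The Optimal Migration Factor for Fully Dynamic Bin Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fully dynamic bin packing, items arrive and depart, and an update of size $s$ may repack items of total size $\beta s$. Berndt, Jansen and Klein showed that the worst-case migration factor $\beta$ needed for asymptotic ratio $1+\varepsilon$ lies between $\Omega(\varepsilon^{-1})$ and $O(\varepsilon^{-4}\log\varepsilon^{-1})$. We prove that it is $\Theta(\varepsilon^{-1})$. Our algorithm is deterministic, runs in polynomial time, and also improves the additive term. Its basis is a reconfiguration theorem: any packing can be turned into any other by single-item moves, with few spare bins and a constant number of moves per item.

We show that no such result holds for two-dimensional vector packing. We also prove the conjecture of Gupta, Guruganesh, Kumar and Wajc that, under arbitrary movement costs, fully dynamic and online bin packing have the same optimal ratio.

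## 1. Introduction

Items $x$ with sizes $s(x)\in(0,1]$ are inserted and deleted one at a time, starting from the empty set. After each update, the current set $I$ must be packed into unit bins, and we count the nonempty bins.

An algorithm has *worst-case migration factor* $\beta$ if inserting or deleting $x$ moves other items of total size at most $\beta s(x)$. The factor is *amortized* if this inequality is required only in sum over each initial segment of the updates. The model is due to Sanders, Sivadasan and Skutella [1].

We write $s(X)$ for the total size of $X$. Next Fit packs $X$ online into at most $2s(X)+1$ bins, so $s(X)\le \mathrm{OPT}(X)\le 2s(X)+1$. Logarithms are binary. For sizes that are multiples of $1/D$, "polynomial time" means polynomial in the number of items present, $1/\varepsilon$ and $\log D$.

### Previous results

The known upper bounds for asymptotic ratio $1+\varepsilon$ are as follows.

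| Source | Deletions | Guarantee | Migration factor |
|---|---|---|---|
| Epstein, Levin [2] | no | worst-case | $2^{\mathrm{poly}(1/\varepsilon)}$ |
| Jansen, Klein [3] | no | worst-case | $O(\varepsilon^{-4})$ |
| Berndt, Jansen, Klein [4] | no | worst-case | $O(\varepsilon^{-3}\log\varepsilon^{-1})$ |
| Berndt, Jansen, Klein [4] | yes | worst-case | $O(\varepsilon^{-4}\log\varepsilon^{-1})$ |
| Gupta et al. [5] | yes | amortized | $O(\varepsilon^{-1})$ |
| **This paper** | **yes** | **worst-case** | $O(\varepsilon^{-1})$ |

The additive term is $O(\varepsilon^{-1}\log\varepsilon^{-1})$ bins in [4] and $O(\varepsilon^{-2})$ bins in [5]. The algorithm of [5] periodically repacks everything.

By [4, Theorem 1], worst-case migration factor $\beta$ forces an asymptotic ratio of at least $1+1/(6\lceil\beta\rceil+5)$, even without deletions. So $\Omega(1/\varepsilon)$ migration is necessary. For the related problem of online makespan scheduling, a recent preprint [6] gives an exponential lower bound.

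### New results

**Theorem 1 (main theorem).** *Let $0<\varepsilon\le 1/2$, and let $r$ be an integer with $1\le r\le\lceil\log\varepsilon^{-1}\rceil$. There is a deterministic algorithm for fully dynamic bin packing with polynomial update time and worst-case migration factor $O(r/\varepsilon)$ that always uses at most*
$$(1+\varepsilon)\,\mathrm{OPT}(I)+O\!\left(r\,\varepsilon^{-1/r}\log^2\varepsilon^{-1}\right)$$
*bins.*

Taking $r=2$ matches the lower bound and improves the additive term of [4]. Thus **the optimal worst-case migration factor is $\Theta(1/\varepsilon)$, with or without deletions.**

A larger constant $r$ gives additive term $O(\varepsilon^{-\delta})$ for any fixed $\delta>0$. Taking $r=\lceil\log\varepsilon^{-1}\rceil$ gives additive term $O(\log^3\varepsilon^{-1})$, exponentially smaller than before, with migration factor $O(\varepsilon^{-1}\log\varepsilon^{-1})$.

The main tool is a statement about arbitrary pairs of packings.

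**Theorem 2 (reconfiguration).** *Let $\ell,h\ge1$ and $m\ge2$ be integers. Let $P$ and $Q$ be packings of the same items, all larger than $2^{-\ell}$, into at most $m$ bins each. In polynomial time one can compute a sequence of single-item moves that turns $P$ into $Q$, up to renaming bins, such that:*

1. *no bin ever overflows;*
2. *each item is moved at most $2h+1$ times;*
3. *at most $m+O(h\,m^{1/h}\,\ell\log m)$ bins are nonempty at any time.*

In two-dimensional *vector packing*, items are vectors, and both coordinate sums in a bin must be at most 1. With unlimited computation, periodic repacking still gives ratio $1+\varepsilon$ with amortized migration $O(1/\varepsilon)$ [7]. We show that there the amortization cannot be removed.

**Theorem 3.** *For infinitely many $N$ there is a sequence of $N$ insertions of vectors from $[1/12,1/10]^2$ with the following property. Every sequence of packings that uses at most $\frac{201}{200}\mathrm{OPT}+o(N)$ bins after each insertion moves $\Omega(N)$ items in some single step.*

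Finally, suppose that moving $x$ has an arbitrary cost $c(x)\ge0$. An algorithm has *amortized recourse* $\gamma$ if its total movement cost is always at most $\gamma$ times the sum of $c(x)$ over the updates so far.

Gupta et al. [5] proved that no algorithm with bounded recourse beats the optimal ratio of online bin packing without repacking. They achieved ratio $1.589$ by simulating one family of online algorithms. They conjectured that a black-box reduction exists and that the two optimal ratios are equal. We confirm this, with optimal ratios understood as infima.

**Theorem 4.** *Every deterministic online bin packing algorithm with asymptotic ratio $\alpha\le2$ yields, for each $\varepsilon\in(0,1)$, a fully dynamic algorithm for arbitrary movement costs with asymptotic ratio $\alpha+\varepsilon$ and amortized recourse $O(1/\varepsilon)$.*

### Approach and credit

We periodically compute a good packing of the large items, as in [5]. We then use Theorem 2 to move towards it gradually. Solomon and Solomon [8] used gradual transformation in this way for dynamic matchings. Kam et al. [9] studied hardness and special cases of bin packing reconfiguration.

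The difficulty is that a careless transformation leaves a constant fraction of the bins partly filled. We avoid this by emptying old bins and filling new ones in batches with nearly equal size distributions. The batches come from iterated rounding in the style of Karmarkar and Karp [10], guided by the link between bin packing and discrepancy of permutations [11].

For small items we keep two ideas from [4]: sorting by size, and allowing only sparse partly filled bins. Our reduction makes their cost additive. Migration $\beta$ for large items becomes $O(\beta+1/\varepsilon)$ for all items.

## 2. Proof of Theorem 2

Let $H=\lceil\log m\rceil$. Write $P=(P_1,\dots,P_{2^H})$ and $Q=(Q_1,\dots,Q_{2^H})$, where $P_i=Q_i=\emptyset$ for $i>m$. Bin $i$ starts with contents $P_i$ and will end with contents $Q_i$. For a set $X$ of indices, put $P_X=\bigcup_{i\in X}P_i$ and $Q_X=\bigcup_{i\in X}Q_i$.

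Order the items by nonincreasing size, breaking ties arbitrarily. A *prefix* is an initial segment of this order. An item $x$ has *class* $j\in\{1,\dots,\ell\}$ if $2^{-j}<s(x)\le2^{1-j}$, and then its *weight* is $w(x)=2^{-j}$. For a prefix $F$, define
$$a_X(F)=w(P_X\cap F)-w(Q_X\cap F).$$
Write $a_i$ for $a_{\{i\}}$, so that $a_X=\sum_{i\in X}a_i$. Each bin has weight at most 1, so $|a_i(F)|\le1$.

### 2.1 Balanced batches

**Lemma 5.** *If $|X|=2^t$ with $t\ge1$, one can find in polynomial time a set $Y\subset X$ with $|Y|=|X|/2$ such that every prefix $F$ satisfies*
$$|a_Y(F)-\tfrac12a_X(F)|\le8t .$$

*Proof.* Start with $y_i=1/2$ for all $i\in X$. We round $y$ to a 0–1 vector in stages, preserving $\sum_i y_i$.

Let $Z=\{i:0<y_i<1\}$, and suppose $|Z|\ge4$. The function
$$\varphi(F)=w(P_Z\cap F)+w(Q_Z\cap F)$$
is nondecreasing along prefixes and is at most $2|Z|$. For each integer $u\ge0$, let $F_u$ be the shortest prefix with $\varphi(F_u)\ge8u$, if there is one. Then $F_0=\emptyset$, and $F_u$ exists for at most $|Z|/4$ values $u\ge1$.

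Consider the polytope of vectors $y'\in[0,1]^Z$ with
$$\sum_{i\in Z}(y'_i-y_i)=0,\qquad \sum_{i\in Z}(y'_i-y_i)\,a_i(F_u)=0\quad\text{for all such }u\ge1 .$$
It contains the current vector, so it is nonempty. Replace the coordinates of $y$ in $Z$ by a vertex $y'$. A vertex has at most as many fractional coordinates as there are equations, hence at most $|Z|/4+1\le|Z|/2$.

For any prefix $F$, take $u=\lfloor\varphi(F)/8\rfloor$. Then $F_u\subseteq F$, and
$$\Big|\sum_{i\in Z}(y'_i-y_i)a_i(F)\Big|\le\sum_{i\in Z}|a_i(F)-a_i(F_u)|\le\varphi(F)-\varphi(F_u)<8 .$$

After at most $t-1$ stages, at most three coordinates are fractional. Their sum is an integer, so we can round them while preserving it. This changes $\sum_i y_ia_i(F)$ by at most 3. Take $Y=\{i:y_i=1\}$. The total change is at most $8(t-1)+3\le 8t$. ∎

Apply Lemma 5 recursively to $\{1,\dots,2^H\}$, splitting each $X$ into $Y$ and $X\setminus Y$. Both halves satisfy the inequality of the lemma. We obtain a binary tree of height $H$ whose leaves are single indices.

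At the root, $a_X(F)=0$, since $P$ and $Q$ pack the same items. By induction, using $\frac12\cdot16H+8H=16H$,
$$|a_X(F)|\le16H\qquad\text{for every node $X$ and every prefix $F$.}\tag{1}$$

### 2.2 Assignments

Regard each $x\in Q_i$ as a *slot* of size $s(x)$ in bin $i$. An *assignment* for $X$ is a partial injection $\mu$ from $P_X$ to $Q_X$ that maps items to slots of the same class and at least the same size.

To *realize* $\mu$, put each assigned item in its slot and put the other items of $P_X$ in a *buffer*. The buffer will consist of spare bins. No bin of $X$ overflows, because $Q$ is a packing.

Let $D_j=32H\cdot2^j$. Call an assignment *good* if, for every $j$, it leaves at most $D_j$ items of class $j$ unassigned.

**Lemma 6.** *Every node $X$ has a good assignment, computable in polynomial time.*

*Proof.* Fix $j$. In the global order, list the class-$j$ items of $P_X$ as $y_1,y_2,\dots$ and those of $Q_X$ as $x_1,x_2,\dots$. Let $F$ be the prefix ending at $y_k$, and let $F'$ be the prefix consisting of all items of classes $1,\dots,j-1$. By (1),
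$$2^{-j}\big(k-|\{u:x_u\in F\}|\big)=a_X(F)-a_X(F')\le32H .$$
So for $k>D_j$, the slot $x_{k-D_j}$ exists and belongs to $F$. It is therefore at least as large as $y_k$. Assign $y_k$ to it. ∎

**Lemma 7.** *Let $\nu$ and $\mu$ be assignments for $X$ that leave $u_j$ and $u'_j$ items of class $j$ unassigned, respectively. One can pass from $\nu$ to $\mu$ through assignments, moving one item at a time and each item at most twice. Throughout, the buffer holds at most $u_j+u'_j+2$ class-$j$ items of $P_X$.*

*Proof.* Treat the classes one at a time. First send to the buffer all items of the class that $\mu$ leaves unassigned. Call an item of the class *waiting* if it is in the buffer and is assigned by $\mu$. At most $u_j$ items are now waiting.

While some item $y$ assigned by $\mu$ is not in slot $\mu(y)$, choose such an item, preferring a waiting one. Send the occupant of $\mu(y)$, if any, to the buffer. Then move $y$ to $\mu(y)$.

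Since $\mu$ is injective, an item in its final slot is never displaced. So the process terminates, and each item moves at most twice.

An iteration can increase the number of waiting items only if that number was zero. Thus the number is at most $\max(u_j,1)$ between iterations, and at most one larger during an iteration. The buffer also holds at most $u'_j$ items of the class that are not waiting. ∎

### 2.3 The sequence of moves

Let $g=\lceil H/h\rceil$. Keep only the root and the nodes whose height is a multiple of $g$. The resulting tree has depth at most $h$, and each node has at most $K=2^g\le4m^{1/h}$ children.

Choose a good assignment $\mu_X$ for every node:

- At a leaf, take the empty assignment. It is good because a bin holds fewer than $2^j$ items of class $j$.
- At the root, assign each item to its own slot.
- At all other nodes, use Lemma 6.

Process the nodes in postorder, realizing $\mu_X$ at node $X$. At a leaf $\{i\}$, send the items of $P_i$ to the buffer. At an internal node $X$, the assignments of the children together form an assignment $\nu$ for $X$, and we pass from $\nu$ to $\mu_X$ by Lemma 7.

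No bin overflows, and after the root is processed we have $Q$. Each item moves once at its leaf and at most twice at each of at most $h$ ancestors.

It remains to bound the buffer. While $X$ is being processed, the maximal finished nodes are children of $X$ or of its ancestors. There are at most $hK$ of them. By Lemma 7, the buffer therefore holds at most
$$hK\,D_j+D_j+2\le(hK+2)D_j$$
items of class $j$.

A bin has room for $2^{j-1}$ items of class $j$. So $64H(hK+2)$ spare bins per class suffice, with no moves inside the buffer. The total number of spare bins is $64\ell H(hK+2)=O(h\,m^{1/h}\ell\log m)$. This proves Theorem 2. ∎

## 3. Large items

Let $\eta=2^{-\ell}$ with $\ell\ge\max(2,r)$. Call an item *large* if its size exceeds $\eta$, and *small* otherwise. Put
$$h=3r,\qquad \Lambda=r\,\eta^{-1/r}\ell^2 .$$
With these parameters, the number of spare bins in Theorem 2 is
$$O(h\,m^{1/h}\ell\log m)=O(\eta m+\Lambda).\tag{2}$$
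Indeed, if $m\le\eta^{-3}$, then $m^{1/h}\le\eta^{-1/r}$ and $\log m\le3\ell$. If $m>\eta^{-3}$, then $h,\ell\le\log m$, so the left side is $O(m^{1/3}\log^3m)=O(m^{2/3})=O(\eta m)$.

**Lemma 8.** *A dynamic set $L$ of large items can be maintained in $(1+O(\eta))\,\mathrm{OPT}(L)+O(\Lambda)$ bins, with worst-case migration factor $(6r+2)/\eta$ and polynomial update time.*

*Proof.* The algorithm works in epochs. Suppose an epoch starts with item set $L_0$ and packing $P$, and write $O_0=\mathrm{OPT}(L_0)$.

The deterministic polynomial-time algorithm of Karmarkar and Karp [10] finds a packing $Q$ of $L_0$ into $O_0+O(\log^2(O_0+2))$ bins. Distinguishing the cases $O_0\le\eta^{-2}$ and $O_0>\eta^{-2}$ gives
$$|Q|\le(1+O(\eta))\,O_0+O(\ell^2).$$
Compute the moves from $P$ to $Q$ given by Theorem 2, with $m=\max(|P|,|Q|,2)$. Their total size is at most $(2h+1)s(L_0)$.

During the epoch, pack new items by Next Fit into separate bins. A deleted item remains as a ghost: it keeps its space, and its scheduled moves are only simulated.

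Let $U$ be the total size of the updates so far in the epoch. After each update, execute further scheduled moves until their total size in this epoch reaches $(2h+1)U/\eta$, or none remain. End the epoch as soon as $U\ge\eta\,s(L_0)$. At that point all moves have been executed. Discard the ghosts and begin a new epoch.

*Migration.* An update of size $s>\eta$ raises the threshold by $(2h+1)s/\eta$, and we overshoot the threshold by less than 1. The moved size is at most
$$(2h+1)s/\eta+1\le(6r+2)s/\eta .$$

*Number of bins.* Throughout the epoch, $U\le\eta O_0+1$. Both the number of Next Fit bins and $|\mathrm{OPT}(L)-O_0|$ are at most $2U+1\le2\eta O_0+3$. Since $\eta\le1/4$, it follows that
$$O_0\le(1+4\eta)\,\mathrm{OPT}(L)+6.\tag{3}$$

At the end of the epoch we use at most
$$|Q|+2U+1\le(1+O(\eta))\,\mathrm{OPT}(L)+O(\ell^2)$$
bins. This bound does not depend on $P$, so errors do not accumulate. In particular, every epoch starts with $m\le(1+O(\eta))O_0+O(\ell^2)$.

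By (2), during the epoch we use at most $m+O(\eta m+\Lambda)+2U+1$ bins. Together with (3), this proves the lemma. ∎

## 4. Small items

**Lemma 9.** *Let $\mathcal A$ be an algorithm for large items with worst-case migration factor $\beta$. Then there is an algorithm for all items with worst-case migration factor $O(\beta+1/\eta)$ and the following guarantee. Whenever $\mathcal A$ packs the large items $L\subseteq I$ into $\mathrm{OPT}(L)+E$ bins, the new algorithm uses at most*
$$(1+3\eta)\,\mathrm{OPT}(I)+2E+4$$
*bins. The extra time per update is polynomial.*

The proof occupies Sections 4.1–4.4. Put $k=1/\eta$ and $\kappa=1-\eta$.

### 4.1 The packing

Large items are packed by $\mathcal A$, which ignores the small items.

Order the small items by nonincreasing size, breaking ties by arrival time. Lay them consecutively on the interval $(0,S]$, where $S$ is their total size. The *position* $p(y)$ of an item is its right endpoint. Since the items occupy disjoint intervals, we have:

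**(∗)** Items of size at most $\sigma$ whose positions lie in an interval of length $\Delta$ have total size at most $\Delta+\sigma$.

**Guests.** A bin $b$ of $\mathcal A$ whose large items have total size $\lambda_b$ gets the *quota*
$$q_b=\max\big(0,\ \min(\lambda_b,\ \kappa-\lambda_b)\big).$$
This is a 1-Lipschitz function of $\lambda_b$ that vanishes at $\lambda_b=0$. Let $G=\sum_bq_b$.

The small items with $p(y)\le G$ are *guests*. Their total size is at most $G$. We keep them in the bins of $\mathcal A$, subject to the following invariant.

**(I1)** Bin $b$ has no guests if $q_b=0$. Otherwise its guests have total size at most $q_b+\eta$.

If $q_b>0$, then $\lambda_b+q_b+\eta\le1$, so no bin overflows. If some guest is unplaced, then the placed guests have total size less than $G$, so some bin has guest load below its quota. We can place the guest there, preserving (I1) and moving nothing else.

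**Cells.** We also maintain a partition of $(0,\infty)$ into half-open intervals, called *cells*, of length at most $\kappa$. A cell is *full* if its length is $\kappa$, and *short* otherwise. Initially all cells are full. We maintain a second invariant.

**(I2)** Between any two short cells there are at least $k$ full cells.

Each cell owns a separate bin. A small item that is not a guest is stored in the bin of the cell containing its position. By (∗), such a bin has load at most $\kappa+\eta=1$.

Cells entirely to the right of $S$ contain no positions. We reset them to full after each update, so they need not be stored.

### 4.2 Number of bins

If $S\le G$, only the $\mathrm{OPT}(L)+E$ bins of $\mathcal A$ are used. So suppose $S>G$. There are three kinds of nonempty bins.

- **Bins of $\mathcal A$ with $\lambda_b>1/2$.** These satisfy $\lambda_b+q_b\ge\kappa$, so there are at most $(s(L)+G)/\kappa$ of them.
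- **Bins of $\mathcal A$ with $0<\lambda_b\le1/2$.** Their large items could be merged in pairs of bins, and this can save at most $E$ bins. So there are at most $2E+1$ of them.
- **Bins of cells that meet $(G,S]$.** All but two of these cells lie inside $(G,S]$. If $f$ of the inner cells are full, then $f\le(S-G)/\kappa$. By (I2), at most $\eta f+1$ of them are short.

The total is at most
$$\frac{1+\eta}{1-\eta}\,\big(s(L)+S\big)+2E+4\le(1+3\eta)\,\mathrm{OPT}(I)+2E+4 .$$

### 4.3 Updating a large item

Let the updated item have size $s>\eta$. Run $\mathcal A$, and put $\Delta=(2\beta+1)s$. The large items entering and leaving bins have total size at most $\Delta$, counting each entry and each exit. Hence at most $\Delta/\eta$ bins are affected, and the new quotas satisfy
$$\sum_b|q'_b-q_b|\le\Delta .$$

In each affected bin, remove guests one at a time until (I1) holds. The size removed from $b$ is at most $|q'_b-q_b|+\eta$, also when $q'_b=0$. The total removed is therefore at most $2\Delta$.

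Positions and cells do not change, and $G$ changes by at most $\Delta$. By (∗), the items that gain or lose guest status have total size at most $\Delta+\eta\le2\Delta$. Send former guests to their cell bins, and then place all unplaced guests.

The total migration is at most $\beta s+4\Delta=O(\beta+1)\,s$.

### 4.4 Updating a small item

Let the updated item $x$ have size $s\le\eta$. Let $p$ be its position just after its insertion or just before its deletion. Let $C$ be the cell that contains $p$ before the update.

The *window* consists of the cells after $C$, up to and including the $(2k+1)$-st full cell after $C$. By (I2), it contains at most three short cells. We change its total length by exactly $s$.

- **Insertion.** Distribute additional length $s$ among the short cells of the window, as far as the limit $\kappa$ allows. If some length remains, all cells of the window are now full. Insert a new cell of the remaining length after the $k$-th cell of the window.
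- **Deletion.** Take length $s$ from the short cells of the window, as far as possible, discarding cells whose length reaches zero. If more must be taken, the window now consists of $2k+1$ full cells. Take the remainder from the middle one.

Since $s<\kappa$, these operations are well defined. A new short cell has at least $k$ full cells on each side, so (I2) is preserved.

Now send each small item that is not a guest to its cell bin, and place the new guests. An existing item moves only if its guest status or its cell has changed.

Items before $x$ keep their positions and cells. Items after $x$ have size at most $s$, and their positions all shift by exactly $s$. We bound the ones that move using (∗) with $\sigma=s$.

- Since $G$ is unchanged, those that change guest status have total size at most $2s$.
- Those with old position at most $p$ had their positions in $(p-s,p]$. They have total size at most $2s$.
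- Those beyond the window shift together with their cells, so they keep their cells.
- The rest lie in $C$ or in the window. Endpoints of surviving cells shift by at most $s$, in the same direction as the items. So an item at distance more than $s$ from both ends of its cell keeps that cell, which is too long to be discarded. These cells have at most $2k+6$ endpoints. The items after $x$ within distance $s$ of any one endpoint have total size at most $3s$.

The total migration is $O(ks)=O(s/\eta)$. This proves Lemma 9. ∎

### 4.5 Proof of Theorem 1

Apply Lemma 9 to the algorithm of Lemma 8. Then $E=O(\eta\,\mathrm{OPT}(I)+\Lambda)$. We obtain $(1+O(\eta))\,\mathrm{OPT}(I)+O(\Lambda)$ bins and worst-case migration factor $O(r/\eta)$.

Choose $\eta$ to be the largest power of two not exceeding $\varepsilon/C_0$, for a sufficiently large absolute constant $C_0$. Then $\ell\ge\max(2,r)$, the ratio is at most $1+\varepsilon$, and $\Lambda=O(r\varepsilon^{-1/r}\log^2\varepsilon^{-1})$. ∎

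## 5. Proof of Theorem 3

We encode independent sets of an expander as packings. The encoding is in the style of Woeginger [12].

**The graph.** By Marcus, Spielman and Srivastava [13], for infinitely many $n$ there is a 10-regular bipartite graph, with sides $A$ and $B$ of size $n$, whose biadjacency matrix has second singular value at most 6.

Suppose an independent set has $an$ vertices in $A$ and $bn$ vertices in $B$. The expander mixing lemma gives $10ab\le6\sqrt{a(1-a)b(1-b)}$, and hence
$$16ab\le9(1-a-b).\tag{4}$$

**The items.** Number the edges $e_1,\dots,e_{10n}$. Put $d(e_i)=\rho\,3^i$, and for a vertex $v$ put $d(v)=-\sum_{e\ni v}d(e)$. Choose $\rho>0$ so small that all these numbers have absolute value at most $1/200$. Each edge or vertex $z$ becomes the item
$$\big(\tfrac1{11}+d(z),\ \tfrac1{11}-d(z)\big).$$

Any 10 items fit into a bin, and no 12 do. A set $T$ of 11 items fits exactly when $\sum_{z\in T}d(z)=0$.

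In this sum, the coefficient of $\rho 3^i$ is $[e_i\in T]$ minus the number of endpoints of $e_i$ in $T$. These coefficients have absolute value less than 3, so the sum vanishes exactly when they all do. In that case $T$ contains a vertex together with all ten of its edges.

Hence the feasible sets of 11 items are exactly these *stars*. In any packing, the centers of the star bins form an independent set, since adjacent stars share an edge item.

**The sequence.** In the first phase, insert all edges and $\lfloor0.85n\rfloor$ vertices of $A$. In the second phase, insert the vertices of $B$ one by one. There are $N\le12n$ items in total.

Consider any time from the end of the first phase onward, with $N'$ items present. A packing with $f$ star bins uses at least
$$f+\frac{N'-11f}{10}=\frac{N'-f}{10}$$
bins. If the vertices present contain an independent set of size $f^*$, then $\mathrm{OPT}\le(N'-f^*)/10+1\le1.2n+1$. So a packing into $\frac{201}{200}\mathrm{OPT}+o(n)$ bins has
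$$f\ge f^*-0.06n-o(n).$$

Let $an$ and $bn$ be the numbers of star centers in $A$ and $B$. For large $n$, we get $a+b\ge0.78$ at all these times, and $a+b\ge0.93$ at the end.

**A large step is forced.** By (4), at all these times
$$4(a-b)^2=4(a+b)^2-16ab\ge4(0.78)^2-9(0.22)>\tfrac49 ,$$
so $|a-b|>1/3$.

At the end of the first phase $b=0$, so $a-b>1/3$. At the end of the second phase we must have $a<b$. Otherwise $0.465\le a\le0.85$, so $16ab\ge16a(0.93-a)>1$, whereas (4) gives $16ab\le0.63$.

Thus $a-b$ falls by more than $2/3$ in some single step. In that step, more than $2n/3$ stars are formed or broken. Each of them contains an item that was moved or just inserted, and each item lies in at most two stars. Therefore at least $n/3-1=\Omega(N)$ items move. ∎

## 6. Proof of Theorem 4

Let $\mathcal A$ be the online algorithm. We use one result of [5] as a black box: under arbitrary movement costs, there is a fully dynamic algorithm $\mathcal B$ with constant amortized recourse and asymptotic ratio $1.589$. We need only that it packs its current set $X$ into $O(s(X)+1)$ bins.

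Ordering items by cost per unit size is also from [5]. Rebuilding only the cheap levels resembles the method of [14] for dynamic set cover.

We may assume that all costs are positive. Items of cost zero can be kept at the end of the list below and repacked for free after each update. Define the *level* of $x$ as $\lfloor\log(c(x)/s(x))\rfloor$, and fix $0<\delta\le1/4$.

**The algorithm.** Maintain a list $\pi$ sorted by nonincreasing level, and pack it as $\mathcal A$ would pack the input $\pi$. A deleted item of $\pi$ remains in the list as a *ghost*.

A newly inserted item is *pending*. It is packed by $\mathcal B$ in separate bins. If it is deleted while pending, it is simply deleted from $\mathcal B$.

Call ghosts and pending items *dirty*. Let $W_j$ be the total size of the dirty items of level $j$. Let $V_j$ be the total size of all items of level $j$, including ghosts.

After each update, as long as some level $j$ satisfies
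$$2^jW_j>\delta\sum_{i\le j}2^iV_i,\tag{5}$$
*clean* all levels up to $j$. This means discarding their ghosts, deleting their pending items from $\mathcal B$, and merging those pending items into $\pi$ in sorted order. Each cleaning reduces the number of dirty items, so the loop terminates.

**Recourse.** A cleaning leaves unchanged the prefix of $\pi$ with levels above $j$. Since $\mathcal A$ is online and deterministic, that prefix keeps its packing.

Apart from the moves made by $\mathcal B$, the cleaning therefore costs at most $2\sum_{i\le j}2^iV_i$. By (5), this is at most $2/\delta$ times the total cost of the dirty items of level $j$, all of which stop being dirty.

An update makes only the updated item dirty. So cleanings contribute amortized recourse at most $2/\delta$. Each insertion causes at most two updates to $\mathcal B$, which contributes $O(1)$.

**Ratio.** Put $W=\sum_jW_j$. After the loop, (5) fails for every $j$, so
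$$W\le\delta\sum_iV_i\sum_{j\ge i}2^{i-j}=2\delta\sum_iV_i\le2\delta\,\big(s(I)+W\big).$$
Thus $W\le4\delta\,\mathrm{OPT}(I)$.

It follows that $\mathrm{OPT}(\pi)\le\mathrm{OPT}(I)+2W+1\le(1+8\delta)\mathrm{OPT}(I)+1$, and that $\mathcal B$ uses $O(\delta\,\mathrm{OPT}(I)+1)$ bins. The asymptotic ratio is therefore $\alpha+O(\delta)$. Taking $\delta$ to be a small constant multiple of $\varepsilon$ proves the theorem. ∎

## 7. What remains open

Theorem 1 gives either migration $O(1/\varepsilon)$ with an arbitrarily small polynomial additive term, or migration $O(\varepsilon^{-1}\log\varepsilon^{-1})$ with a polylogarithmic one. We do not know whether optimal migration and a polylogarithmic additive term can hold together.

Our algorithm bounds the total size moved per update. Unlike [4], it does not also bound the number of bins touched.
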